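\documentclass[12pt]{iopart}
\newcommand{\artanh}{\mathop{\rm artanh}\nolimits}
\begin{document}
\jl{1}
\title[Attainable distributions of the local energy]{The attainable probability distributions of the local energy in the $\pm J$ Ising spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The probability distribution of the local energy in the $\pm J$ Ising model is studied in the whole phase diagram. Kitatani and Aoki showed that it obeys a reflection relation on any lattice at $p=1/2$ and on the Nishimori line ($p$ is the concentration of ferromagnetic bonds). At every other point with $0<p<1$ and finite temperature, we determine exactly which distributions occur as limits over finite lattices with two- and three-spin interactions. They are those which satisfy one two-sided reflection inequality. Planar lattices with pair interactions suffice in several regions, including a strip on both sides of the Nishimori line. Everywhere in the phase diagram, we also find all linear identities which hold on every lattice with pair interactions: they are the two relations of Kitatani and Aoki, and there are no others. As consequences, we obtain the optimal bounds on the average local energy, and we show that the averaged first Griffiths inequality fails at every point with $1/2<p<1$ off the Nishimori line.
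\end{abstract}

\pacs{75.50.Lk, 64.60.Cn, 05.50.+q}

\section{Introduction}
Exact statements about spin glasses \cite{EA} which do not depend on the lattice are rare, and many of them come from gauge symmetry. Nishimori \cite{N} found a line in the phase diagram on which the internal energy is known exactly and the average of a correlation function equals the average of its square. Inequalities of Griffiths type \cite{G} were later proved on this line \cite{MNC,K}. For symmetric disorder, in contrast, the correlations need not be monotonic in the couplings \cite{CUV}.

Kitatani and Aoki \cite{KA} passed from the average of the local energy to its probability distribution. For the $\pm J$ model at $p=1/2$ and on the Nishimori line, they obtained a relation between the parts of the distribution below and above $-\tanh K$, where $K$ is the inverse temperature. Subsequent work, which allows many-spin interactions, has produced inequalities. Kitatani, Nishimori and Aoki \cite{KNA} bounded the average local energy from below for symmetric disorder, and showed that the local energy is most likely to lie below $-\tanh K$ at the Nishimori temperature. Okuyama and Ohzeki extended the lower bound to asymmetric disorder \cite{OO1} and treated pairs of bonds \cite{OO2}. All of these are necessary conditions on the distribution. To our knowledge, no sufficient condition has been given.

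In this paper, we give a necessary and sufficient condition at every point off the two lines of \cite{KA}, for lattices with two- and three-spin interactions. It is a reflection inequality, which reduces to the relation of \cite{KA} at $p=1/2$. Its necessity is elementary. The main work is the converse: identically distributed $\pm J$ bonds can be assembled so as to approximate any distribution which the inequality allows. We also prove, using pair interactions only, that the relations of \cite{KA} exhaust the lattice-independent linear identities in the whole phase diagram.

The proofs use series and parallel combinations of bonds. These go back to the decoration transformation \cite{F}, and are standard in complexity theory \cite{JVW}. Universal simulation of non-random spin models was studied in \cite{DC}, and Pei \cite{Pei} used a series--parallel network of $\pm J$ bonds to prove reentrance on a decorated lattice. In the present problem no coupling can be tuned, and the sign of every bond is random.

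\section{The probability distribution function of the local energy}
A lattice means a finite set of spins $S_k=\pm1$ with a family of distinct subsets $A$, one of which is a marked bond $(ij)$. As in \cite{KNA,OO1}, the Hamiltonian is
\begin{equation}
{\cal H}=-\sum_A\tau_A\prod_{k\in A}S_k .
\end{equation}
The $\tau_A$ are independent, and equal $+1$ with probability $p$ and $-1$ otherwise. We assume $0<p<1$ and $0<K<\infty$, and put
\begin{equation}
\rme^{2K_p}=p/(1-p),\qquad t=\tanh K .
\end{equation}
The Nishimori line is $K=K_p$. Thermal and configurational averages are written as $\langle\cdots\rangle$ and $[\cdots]$. We use two classes of lattices, with no bound on the coordination number. {\em Class 2} consists of planar graphs with pair interactions. In {\em class 3}, every $A$ contains two or three spins.

The local energy is $e_{ij}=-\langle\tau_{ij}S_iS_j\rangle$. Following \cite{KA}, we describe it by
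\begin{equation}
X=\cosh 2K+e_{ij}\sinh 2K ,
\end{equation}
which lies in $I=\{x:\rme^{-2K}\le x\le \rme^{2K}\}$. Let $P$ be the distribution of $X$. For a measure on $I$, a star denotes its image under $x\mapsto1/x$. The relations of \cite{KA}, valid on any lattice, are
\begin{equation}\label{KArel}
P^*=P\quad(p=1/2),\qquad \rmd P^*(x)=x\,\rmd P(x)\quad(K=K_p).
\end{equation}
We call a measure {\em attainable} in a class if it is a weak limit of distributions $P$ of lattices in that class, at fixed $p$ and $K$.

\section{The attainable forms of the probability distribution function}
Let $c$ be the value of $\langle S_iS_j\rangle$ when the marked bond is removed. It is independent of $\tau_{ij}$. Restoring the bond gives $e_{ij}=-(t+\tau_{ij}c)/(1+t\tau_{ij}c)$, so that
\begin{equation}\label{cav}
X=\frac{1-t\tau_{ij}c}{1+t\tau_{ij}c}.
\end{equation}
Reversing $\tau_{ij}$ inverts $X$, as was used in \cite{KA,KNA}. If $Q$ is the distribution of $(1-tc)/(1+tc)$, then
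\begin{equation}\label{mix}
P=pQ+(1-p)Q^*,\qquad P^*=(1-p)Q+pQ^* .
\end{equation}
Comparing the coefficients, we obtain the inequality between measures
\begin{equation}\label{ineq}
\rme^{-2|K_p|}P\le P^*\le \rme^{2|K_p|}P
\end{equation}
on any lattice, at any $p$ and $K$. It is preserved under weak limits. Our main result is that nothing more can be said off the two lines.

\medskip\noindent{\bf Theorem 1.} {\em Let $p\ne1/2$ and $K\ne K_p$. A probability measure on $I$ is attainable in class 3 if and only if it satisfies (\ref{ineq}). The same is true in class 2 in each of the following cases:

(a) $K>K_p$ and $p\ge11/12$;

(b) $K<K_p\le2K-\ln3$;

(c) $0<|K_p-K|<\delta(K)$, where $\delta(K)$ is positive for every $K$;

(d) $K_p<-K$.}

\medskip
To reduce the theorem to a statement about $c$, let $P$ satisfy (\ref{ineq}). Then
\begin{equation}
Q=\frac{pP-(1-p)P^*}{2p-1}
\end{equation}
is a probability measure which solves (\ref{mix}). The map $c\mapsto(1-tc)/(1+tc)$ is a homeomorphism from $-1\le c\le1$ onto $I$. It is therefore enough to show that {\em every} distribution of $c$ can be approximated. This is done in section 5 and appendices A and B.

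Next we consider linear identities, that is, functions $f$ for which $[f(X)]$ does not depend on the lattice. After subtracting a constant we may assume that $[f(X)]=0$. The following result covers all $p$ and $K$, and needs only pair interactions.

\medskip\noindent{\bf Theorem 2.} {\em Let $f$ be continuous on $I$. Then $[f(X)]=0$ on every lattice of class 2 if and only if, for all $x\in I$,
\begin{equation}\label{ident}
\left\{\begin{array}{ll}
f(x)+f(1/x)=0 & \mbox{when } p=1/2,\\
f(x)+xf(1/x)=0\quad & \mbox{when } K=K_p,\\
f(x)=0 & \mbox{otherwise.}
\end{array}\right.
\end{equation}}

\noindent
The sufficiency of (\ref{ident}) is equivalent to (\ref{KArel}). The necessity is derived in appendix C. Thus the relations of \cite{KA} can be neither supplemented by another linear identity nor continued to any other point.

\section{The property of the local energy off the Nishimori line}
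In this section, let $1/2<p<1$ and $K\ne K_p$. By (\ref{mix}), $[X]$ is the average of $px+(1-p)/x$ with respect to $Q$, and by Theorem 1 the measure $Q$ is arbitrary. This convex function is largest on $I$ at $x=\rme^{2K}$, and smallest at $x=\exp(-\min\{K_p,2K\})$. Hence the values of $[e_{ij}]$ in class 3 form a dense subset of the interval
\begin{equation}\label{range}
e_{\min}\le[e_{ij}]\le 2p-1,
\end{equation}
where
\begin{equation}\label{emin}
e_{\min}=\left\{\begin{array}{ll}
\displaystyle -\tanh K-\frac{1-1/\cosh K_p}{\sinh 2K}\quad & (K_p\le2K),\\[8pt]
-(2p-1) & (K_p>2K).
\end{array}\right.
\end{equation}
The first line is the lower bound of Okuyama and Ohzeki \cite{OO1} for the $\pm J$ distribution. We see that it is optimal for $K_p\le2K$, even when all bonds have the same distribution. For $K_p>2K$, the second line is strictly stronger and is optimal.

The upper end of (\ref{range}) is positive. It is approached when $c\to-1$ in probability, and then
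\begin{equation}\label{neg}
[\langle S_iS_j\rangle]\to-1,\qquad {\rm Prob}(e_{ij}<-\tanh K)\to1-p .
\end{equation}
On the Nishimori line, in contrast, $[\langle S_iS_j\rangle]\ge0$ \cite{N} and ${\rm Prob}(e_{ij}\le-\tanh K)\ge1/2$ \cite{KA}. So the averaged first Griffiths inequality holds on all lattices of class 3 if and only if $K=K_p$.

Planar pair interactions suffice for (\ref{neg}) at {\em every} temperature below the Nishimori line, by Lemma 2 and equation (\ref{path}) below. They also suffice in cases (b) and (c). In particular, although $[e_{ij}]=-\tanh K$ on the line, the values on planar lattices are dense in the whole interval (\ref{range}) at points arbitrarily close to it.

\section{Construction of the lattices}
\subsection{Available couplings}
Fix $p$, $K$ and one of the two classes. A {\em network} is a system of $\pm J$ interactions with two terminal spins $S_i,S_j$ and some inner spins, with three properties:
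\begin{itemize}
\item every interaction contains an inner spin;
\item the sum of the Boltzmann weight over the inner spins is proportional to $1+cS_iS_j$, where $c$ depends on the bond configuration;
\item adding the bond $(ij)$ gives a lattice of the class.
\end{itemize}
This $c$ is the one in (\ref{cav}). We write $c=\tanh h$. A random coupling $h$, with the values $\pm\infty$ allowed, is {\em available} if the distribution of $\tanh h$ is a weak limit of those of networks. Limits of available couplings are available. We put
\begin{equation}
m_1=[c],\qquad m_2=[c^2].
\end{equation}

Consider a finite system with independent available couplings, in which the infinite couplings can almost surely be satisfied together. Replace each coupling by its own copy of an approximating network, and sum over the inner spins. The Gibbs probabilities of the remaining spins are rational functions of the variables $c$ of these networks, with denominators that are almost surely non-zero in the limit. They therefore converge in distribution. Hence any two-terminal arrangement of available couplings, which stays planar when $(ij)$ is added, gives an available coupling. In particular, we may use the series rule $c=c_1c_2$ and the parallel rule $h=h_1+h_2$ with independent terms.

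A path of two bonds is a network, with $c=t^2\tau\tau'$ and
\begin{equation}\label{path}
m_1=t^2\tanh^2K_p,\qquad m_2=t^4 .
\end{equation}
Let $p\ne1/2$. Then this $h$ has a positive mean, and a bundle of many such paths in parallel gives $h=+\infty$ in the limit. One bond followed by such a bundle shows that $K\tau$ is available. If $p<1/2$, parallel copies of $K\tau$ give $h=-\infty$, so that $-K\tau$ is also available.

In class 3 with $p\ne1/2$, an available coupling can moreover be placed on any product $\sigma_1\cdots\sigma_k$ of spins. Introduce new spins $a_0,\dots,a_k$, and join $a_0$ to $a_k$ by a network with value $c$. For $r=1,\dots,k$, join the product $a_{r-1}\sigma_r$ to $a_r$ by a bundle of two-bond paths with value $c_r$. The first bond of each such path is a three-spin interaction. The sum over the new spins is
\begin{equation}
\sum_{\{a\}}(1+ca_0a_k)\prod_{r=1}^k(1+c_ra_{r-1}\sigma_ra_r)
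=2^{k+1}\Bigl(1+c\prod_{r=1}^kc_r\sigma_r\Bigr),
\end{equation}
and $c_r\to1$ as the bundles grow. Thus in class 3 we may use arbitrary many-spin systems of available couplings, provided that the terminals enter only through $S_iS_j$.

\subsection{A criterion for universality}
We name two properties:

(F) every non-random coupling $J\ge0$ is available;

(G) every centred Gaussian coupling is available.

\medskip\noindent{\bf Lemma 1.} {\em Let $h$ be available and almost surely finite. If $m_1>m_2$, then (F) holds. If $|m_1|<m_2$, then (G) holds. If $m_1=m_2>0$, the Gaussian coupling with mean and variance $v$ is available for every $v>0$.}

\medskip\noindent{\em Proof.} Put $m=\max\{m_1,m_2\}$. In each case $[|c|^3]<m<1$ and $|m_1|\le m$. For $v>0$, connect $n=\lfloor vm^{-\ell}\rfloor$ chains in parallel, each made of $\ell$ copies of $h$ in series. The resulting coupling is $\sum_k\artanh C_k$, where $C_k$ is a product of $\ell$ independent copies of $c$. As $\ell\to\infty$,
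\[
\sum_k[|C_k|^3]=n[|c|^3]^\ell\to0 .
\]
Hence $\max_k|C_k|$ and $\sum_k(\artanh C_k-C_k)$ tend to zero in probability. The sum $\sum_kC_k$ has mean $nm_1^\ell$ and variance $n(m_2^\ell-m_1^{2\ell})$. In the three cases these tend to $(v,0)$, $(0,v)$ and $(v,v)$, respectively. Chebyshev's inequality and Lyapunov's central limit theorem complete the proof.

\medskip\noindent{\bf Lemma 2.} {\em Let $p\ne1/2$. If some finite available coupling has $m_1<m_2$, then $h=-\infty$ is available.}

\medskip\noindent{\em Proof.} The case $p<1/2$ was treated above, so let $p>1/2$. We first produce a coupling with $m_1<0$.

If the given coupling has $m_1\ge0$, then (G) holds. Letting the variance diverge, we obtain $h=\pm\infty$ with equal probabilities. Take four spins $x_0=S_i$, $x_1$, $x_2$, $x_3=S_j$. Put couplings $K\tau_1,K\tau_2,K\tau_3$ on $x_0x_1$, $x_1x_2$, $x_2x_3$, and use infinite couplings to impose $x_2=\eta x_0$ and $x_3=\eta'x_1$, where $\eta,\eta'$ are independent fair signs. With $(ij)$ added, this is the planar complete graph on four vertices. Setting $s_1=\tau_1$, $s_2=\eta\tau_2$ and $s_3=\eta\eta'\tau_3$, we find
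\[
c=\eta'\tanh K(s_1+s_2+s_3)=\tau_1\tau_2\tau_3\,s_1s_2s_3\tanh K(s_1+s_2+s_3).
\]
For fixed $\tau_1,\tau_2,\tau_3$, the signs $s_2,s_3$ are independent and fair. Therefore
\begin{equation}\label{bridge}
m_1=(2p-1)^3\,\frac{\tanh3K-3\tanh K}{4}<0 .
\end{equation}
(That averages involving three bonds need not have a definite sign was noticed numerically in \cite{OO2}.)

Now connect a coupling with $m_1<0$ in series with $\ell$ copies of $K\tau$. The result is bounded and has mean $(2p-1)^\ell\{t^\ell m_1+O(t^{3\ell})\}$, which is negative for large $\ell$. Many parallel copies give $h=-\infty$.

\medskip\noindent{\bf Lemma 3.} {\em Let $p\ne1/2$. If one finite available coupling has $m_1>m_2$ and another has $m_1<m_2$, then every distribution of $c$ is available.}

\medskip\noindent{\em Proof.} By Lemmas 1 and 2 and the series rule, every real constant is available. So is
\[
K\sum_{k=1}^n(\tau_k-2p+1)+a\sqrt n
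\]
for every real $a$. By the central limit theorem, for any $0<\alpha<1$ we obtain a coupling equal to $+\infty$ with probability $\alpha$ and $-\infty$ otherwise. Connect it in series with a constant $J$, add $J$ in parallel, and let $J\to\infty$. This gives a coupling $E_\alpha$ with $c=1$ with probability $\alpha$, and $c=0$ otherwise.

It suffices to treat distributions with finitely many atoms $c_1,\dots,c_k$, where $1>|c_1|>\cdots>|c_k|>0$, since these are dense. Let their weights be $\alpha_1,\dots,\alpha_k$. The case $k=1$ is a constant. For $k>1$, by induction, the distribution with atoms $c_r/c_1$ and weights $\alpha_r/(1-\alpha_1)$, $r\ge2$, is available. Connecting it in parallel with $E_{\alpha_1}$, and then in series with the constant $\artanh c_1$, gives the required distribution.

\subsection{Derivation of Theorem 1}
On the Nishimori line all networks have $m_1=m_2$ \cite{N}. Lemma 3 says that everything is available as soon as this identity is violated in both directions. Off the line, one direction is immediate.

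If $|K_p|>K$, the path (\ref{path}) has $m_1>m_2$, and (F) holds. If $|K_p|<K$, it has $0\le m_1<m_2$, and (G) holds. For any $p<1/2$, the available coupling $K(\tau-\tau')$ has $0=m_1<m_2$, and (G) holds again. This proves case (d), and leaves two tasks:
\begin{itemize}
\item for $K_p>K$, to construct a finite coupling with $m_1<m_2$, using (F);
\item for $K_p<K$ and $p\ne1/2$, to construct one with $m_1>m_2$, using (G).
\end{itemize}
Both are carried out for class 3 in appendix A, and for cases (a)--(c) of class 2 in appendix B. Theorem 1 then follows from Lemma 3.

In class 3 the conclusion extends to several spins. Take $2^r$ strictly positive probability distributions $\pi_\eta(S)$ on a given finite set of spins, labelled by $\eta\in\{\pm1\}^r$. Pin $r$ new spins $y=(y_1,\dots,y_r)$ by infinite fields with independent fair signs, and add the interaction $\ln\pi_y(S)$, expanded in products of spins. All these couplings are available. The Gibbs distribution of the given spins is then $\pi_\eta$ with a uniformly random $\eta$, and such choices approximate any random probability distribution. Thus, off the two lines, the surroundings of any finite set of bonds can be arbitrary, subject only to being independent of those bonds.

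\section{Conclusions}
We have determined the attainable distributions of the local energy in the $\pm J$ Ising model with two- and three-spin interactions, at every point off $p=1/2$ and the Nishimori line. They are exactly the solutions of (\ref{ineq}). The optimal range of the average energy and the failure of the averaged first Griffiths inequality follow. For pair interactions we have shown that the relations of Kitatani and Aoki are the only lattice-independent linear identities anywhere in the phase diagram.

Two questions are not settled here. We do not know whether pair interactions suffice for Theorem 1 in all the remaining regions. Also, Theorem 2 does not exclude further inequalities on the two special lines. Finally, the lattices constructed above have large coordination numbers, so a particular lattice such as the square lattice may obey stronger constraints.

\appendix
\section{The two constructions with three-spin interactions}
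\subsection{Above the Nishimori line}
Let $K_p>K$, so that (F) holds. Take spins $x_0,\dots,x_N$ and $z_1,\dots,z_r$, and put $\theta=\prod_k(1+z_k)/2$. For $J\ge0$, consider the weight
\begin{equation}
\exp\Bigl\{K\sum_{b=1}^N\tau_bx_b+\theta\Bigl(J+\frac K2\sum_{b=0}^Nx_b\Bigr)\Bigr\}.
\end{equation}
When $\theta$ is expanded, all non-random couplings are non-negative, and hence available. Attach the terminals by an infinite coupling on $S_iS_jx_0\cdots x_N$. Then $c=\langle x_0\cdots x_N\rangle$. The $2^r-1$ states of $z$ with $\theta=0$ contribute nothing to the numerator of this average, because $x_0$ is free in them. Summing over the spins gives
\begin{equation}
c=\tanh(K/2)\,\frac{MB}{1+MC},\qquad M=\frac{\rme^J\cosh(K/2)}{(2^r-1)\cosh^NK},
\end{equation}
where
\[
B=\prod_{b=1}^N\sinh(K/2+K\tau_b),\qquad C=\prod_{b=1}^N\cosh(K/2+K\tau_b).
\]
For each $N$, every value $M>0$ is obtained by a choice of $r$ and $J\ge0$.

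Suppose that $\Phi_N(M)=[MB/(1+MC)]$ were non-negative for all $N$ and $M$. For real $\lambda$, the formula $\int_0^\infty u^{-s}(1+u)^{-1}\rmd u=\pi/\sin\pi s$ at $s=1/2+\rmi\lambda$ gives
\begin{equation}\label{mellin}
\int_0^\infty\Phi_N(M)M^{-3/2-\rmi\lambda}\,\rmd M
=\frac{\pi\,[BC^{-1/2+\rmi\lambda}]}{\cosh\pi\lambda}
=\frac{\pi\,(\alpha\rme^{\rmi\lambda a}-\beta\rme^{\rmi\lambda b})^N}{\cosh\pi\lambda}.
\end{equation}
Here $a=\ln\cosh(3K/2)$ and $b=\ln\cosh(K/2)$, while
\[
\alpha=p\,\rme^{-a/2}\sinh(3K/2)>0,\qquad \beta=(1-p)\rme^{-b/2}\sinh(K/2)>0 .
\]
If $\Phi_N\ge0$, the modulus of (\ref{mellin}) is largest at $\lambda=0$. Taking $\lambda=\pi/(a-b)$, which does not depend on $N$, we obtain
\[
(\alpha+\beta)^N\le|\alpha-\beta|^N\cosh\pi\lambda .
\]
This is false for large $N$. Hence some $N$ and $M$ give $m_1<0\le m_2$, as required.

\subsection{Below the Nishimori line}
Let $K_p<K$ and $p\ne1/2$, so that (G) holds. Replacing $K\tau$ by $-K\tau$ if necessary, we may assume that $[\tau]>0$. For an integer $\ell$, put $n=\ell^2$ and $\sigma=\ell^3K+1$. Take spins $y,x_1,\dots,x_n$ with the weight
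\begin{equation}
\exp\Bigl\{\xi y+\sum_{k=1}^n(A_k+B_ky)x_k\Bigr\}.
\end{equation}
Here $\xi$ is a centred Gaussian with variance $\sigma^2$, each $A_k$ and $B_k$ is a sum of $\ell$ copies of $K\tau$, and all are independent. Attach the terminals by an infinite coupling on $S_iS_jx_1\cdots x_n$. Then
\begin{equation}
c=wc_++(1-w)c_-,\qquad c_\pm=\prod_k\tanh(A_k\pm B_k),
\end{equation}
where $w$ is the thermal probability of $y=1$, namely
\[
w=\frac{1+\tanh(\xi+\Delta)}2,\qquad
\Delta=\frac12\sum_k\ln\frac{\cosh(A_k+B_k)}{\cosh(A_k-B_k)} .
\]
We show that $c$ is very close to $w$, for which $[w]>[w^2]$.

Since $|\Delta|\le\sum_k|B_k|\le\ell^3K$, the density of $\xi+\Delta$ between $-1$ and $1$ is at least $(2\pi\rme)^{-1/2}/\sigma$. Hence
\begin{equation}
[w(1-w)]\ge\kappa/\sigma
\end{equation}
with an absolute constant $\kappa>0$.

Fix $0<\lambda\le2$ so small that $\rho=[\rme^{-\lambda K\tau}]<1$. From $1-\tanh u\le2\rme^{-\lambda u}$ we obtain
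\[
[1-c_+]\le\sum_k[1-\tanh(A_k+B_k)]\le2\ell^2\rho^{2\ell}.
\]
The variables $A_k$ and $B_k$ are independent and have the same distribution on $\ell+1$ values. By the Schwarz inequality they coincide with probability at least $1/(\ell+1)$. A single coincidence makes $c_-=0$, so that
\[
[|c_-|]\le\Bigl(1-\frac1{\ell+1}\Bigr)^{\ell^2}\le\rme^{-\ell/2}.
\]
Finally, $|c-w|\le(1-c_+)+|c_-|$, and the slope of $u(1-u)$ is at most 3 in modulus for $|u|\le1$. Therefore
\begin{equation}
m_1-m_2\ge\frac{\kappa}{\ell^3K+1}-6\ell^2\rho^{2\ell}-3\rme^{-\ell/2},
\end{equation}
which is positive for large $\ell$.

\section{The constructions with pair interactions}
Put $K'=\artanh(t^2)$ and $s=t+1/t>2$. Then
\[
\tanh(K+K')=\frac1{s-1},\qquad \tanh(K-K')=\frac1{s+1},\qquad \frac{s+2}{s-2}=\rme^{4K}.
\]

{\em Case (a).} By (G), a fair infinite coupling is available. In series with a two-bond path it gives $K'\eta$, where $\eta$ is a fair sign. For $h=K\tau+K'\eta$ we have
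\[
m_1=\frac{(2p-1)s}{s^2-1},\qquad m_2=\frac{s^2+1}{(s^2-1)^2}.
\]
Thus $m_1>m_2$ if $2p-1>(s^2+1)/(s^3-s)$. The right-hand side decreases with $s$ and equals $5/6$ at $s=2$. The condition therefore holds for $p\ge11/12$.

{\em Case (b).} By (F), $h=K\tau+K'$ is available, and
\[
m_1-m_2=p\,\frac{s-2}{(s-1)^2}-(1-p)\frac{s+2}{(s+1)^2}.
\]
This is negative if $\rme^{2K_p}<\rme^{4K}(s-1)^2/(s+1)^2$. Since $(s-1)/(s+1)>1/3$, the condition holds for $K_p\le2K-\ln3$.

{\em Case (c).} For odd $n$, consider
\begin{equation}\label{comb}
h=K\sum_{b=1}^n\tau_b+J+\sqrt v\,\zeta ,
\end{equation}
where $\zeta$ is a standard Gaussian, and write $m_1-m_2=D(K_p,J,v)$. We have $c(1-c)=\rme^{-h}g(h)$ with the odd function $g(h)=\sinh h/\cosh^2h$. At $K_p=K$, the probability of $\sum_b\tau_b=k$ is $W_n(k)\rme^{Kk}$, where
\[
W_n(k)=(2\cosh K)^{-n}{n\choose (n+k)/2}
\]
is even in $k$. The sums of $W_n(k)g(kK)$ and $W_n(k)g''(kK)$ vanish by symmetry. Using $\partial_vD=\frac12\partial_J^2D$, we obtain at $(K_p,J,v)=(K,0,0)$
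\begin{equation}\label{der}
D=0,\qquad \partial_JD=-\partial_vD=\Gamma_n,\qquad \Gamma_n=\sum_kW_n(k)g'(kK).
\end{equation}

We claim that $\Gamma_n<0$ for some odd $n$. Since $g'(h)=(1-\sinh^2h)/\cosh^3h$, we may take $n=1$ if $K\ge1$. For $K<1$, let $n\to\infty$. The ratio $W_n(k)/W_n(1)$ is at most 1 and tends to 1 for each odd $k$. Also $g'=-(1/\cosh)''$ has the Fourier transform $\pi\omega^2/\cosh(\pi\omega/2)$. Dominated convergence and Poisson summation give
\begin{equation}
\frac{\Gamma_n}{W_n(1)}\to\sum_{k\ {\rm odd}}g'(kK)
=\frac{\pi^3}{K^3}\sum_{r=1}^\infty\frac{(-1)^rr^2}{\cosh(\pi^2r/2K)} .
\end{equation}
The moduli of successive terms have a ratio at most $8\exp(-\pi^2/2K)<1$. The alternating sum is therefore negative, which proves the claim.

Fix such an $n$. By (\ref{der}), there are $J>0$ and $v>0$ with
\[
D(K,J,0)<0<D(K,0,v).
\]
By continuity in $K_p$, both inequalities persist for $|K_p-K|<\delta(K)$, with some $0<\delta(K)<K$. For $K_p>K$, property (F) makes (\ref{comb}) available with parameters $(J,0)$, and it has $m_1<m_2$. For $K_p<K$, property (G) makes it available with parameters $(0,v)$, and it has $m_1>m_2$.

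\section{Derivation of Theorem 2}
Suppose that $[f(X)]=0$ throughout class 2. Put
\[
x(h)=\frac{\cosh(h-K)}{\cosh(h+K)},\qquad \phi(h)=pf(x(h))+(1-p)f(x(-h)).
\]
Here $x(-h)=1/x(h)$, and $\phi$ is continuous with limits at $\pm\infty$. By (\ref{cav}), $[\phi(h)]=0$ for every available $h$.

We use the following fact. Let $\psi$ be continuous and grow at most exponentially. If $\int\psi(h)\exp(-h^2/2v)\,\rmd h=0$ for all $v>0$, then $\psi$ is odd. This follows from the uniqueness of the Laplace transform in the variable $h^2$.

{\em The case $p=1/2$.} Property (G) holds, so $\phi$ is odd. It is also even, and hence zero. This is the first line of (\ref{ident}).

{\em The case $K_p=K$.} By (\ref{path}) and Lemma 1, the Gaussians with equal mean and variance are available. Their densities are proportional to $\rme^h\exp(-h^2/2v)$, so $\rme^h\phi(h)$ is odd. With $x=x(h)$, a direct calculation gives
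\[
\rme^h\phi(h)+\rme^{-h}\phi(-h)=\frac{\cosh(h+K)}{\cosh K}\,\{f(x)+xf(1/x)\},
\]
which yields the second line of (\ref{ident}).

{\em The case $K_p<K$, $p\ne1/2$.} By (G), $\phi$ is odd. Adding $K\tau$ in parallel shows that $\psi(h)=p\phi(h+K)+(1-p)\phi(h-K)$ is odd as well. Hence
\[
0=\psi(h)+\psi(-h)=(2p-1)\{\phi(h+K)-\phi(h-K)\}.
\]
So $\phi$ is periodic. Having a limit at infinity, it is constant, and being odd, it is zero.

{\em The case $K_p>K$.} By (F), $\phi(h)=0$ for $h\ge0$. Suppose that $\phi$ vanishes for $h\ge-(n-1)K$. The available coupling $J+K\sum_{b=1}^n\tau_b$ then gives $(1-p)^n\phi(J-nK)=0$ for all $J\ge0$. By induction on $n$, $\phi$ vanishes everywhere.

In the last two cases we have $pf(x)+(1-p)f(1/x)=0$ on $I$. Combining this with the same equation at $1/x$, and using $p\ne1/2$, we obtain $f=0$.

\section*{References}
\begin{thebibliography}{99}
\bibitem{EA} Edwards S F and Anderson P W 1975 {\it J. Phys. F} {\bf 5} 965
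\bibitem{N} Nishimori H 1981 {\it Prog. Theor. Phys.} {\bf 66} 1169
\bibitem{G} Griffiths R B 1967 {\it J. Math. Phys.} {\bf 8} 478
\bibitem{MNC} Morita S, Nishimori H and Contucci P 2004 {\it J. Phys. A} {\bf 37} L203
\bibitem{K} Kitatani H 2008 Griffiths inequalities for Ising spin glasses on the Nishimori line, arXiv:0811.0423
\bibitem{CUV} Contucci P, Unguendoli F and Vernia C 2008 Lack of monotonicity in spin glass correlation functions, arXiv:0804.3691
\bibitem{KA} Kitatani H and Aoki A 2006 The nature of the probability distribution function of the local energy in Ising spin glass, arXiv:cond-mat/0601427
\bibitem{KNA} Kitatani H, Nishimori H and Aoki A 2007 {\it J. Phys. Soc. Jpn.} {\bf 76} 074711
\bibitem{OO1} Okuyama M and Ohzeki M 2020 Inequality for local energy of Ising models with quenched randomness and its application, arXiv:2001.10707
\bibitem{OO2} Okuyama M and Ohzeki M 2020 Some inequalities for correlation functions of Ising models with quenched randomness, arXiv:2004.05832
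\bibitem{F} Fisher M E 1959 {\it Phys. Rev.} {\bf 113} 969
\bibitem{JVW} Jaeger F, Vertigan D L and Welsh D J A 1990 {\it Math. Proc. Camb. Phil. Soc.} {\bf 108} 35
\bibitem{DC} De las Cuevas G and Cubitt T S 2016 {\it Science} {\bf 351} 1180
\bibitem{Pei} Pei Y R 2026 Vertical and reentrant ferromagnetic boundaries below the Nishimori point, arXiv:2609.37479
\end{thebibliography}
\end{document}
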